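\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Estimating the Hurst distribution of operator fractional Brownian motion:\\ sharp dimension thresholds and minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

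\begin{abstract}
The Hurst distribution of an $n$-variate operator fractional Brownian motion (OFBM) is the empirical distribution of the real parts of its Hurst eigenvalues. Known consistency results for it in growing dimension require $n=o(\nu^{1/3})$, where $\nu$ is the sample size. We determine how large $n$ can be. Under an arbitrary unknown mixing matrix, consistent estimation in Wasserstein distance is possible if and only if $\limsup n/\nu\le1$. Under a well-conditioned one, it is possible if and only if $\limsup\log n/\log\nu\le1$. Both thresholds hold in a semiparametric Gaussian class that allows for correlated components, time irreversibility, complex Hurst eigenvalues and Jordan blocks. For arbitrary mixtures of independent fractional Brownian motions, we also find the minimax risk up to constants for every $n$ and $\nu$. When $n$ is comparable to $\nu$, the optimal rate is attained by an estimator that sees the data only through one vector orthogonal to the observed time series.
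\end{abstract}

\section{Introduction}

A process $Y$ with values in $\R^n$ is operator self-similar with Hurst matrix $H$ if $\{Y(ct)\}_{t\in\R}$ and $\{c^HY(t)\}_{t\in\R}$ have the same law for every $c>0$. The proper Gaussian examples with stationary increments are the operator fractional Brownian motions (OFBMs; see Didier and Pipiras (2011)). If $H=PJP^{-1}$ with $J$ in real Jordan form, then $Y=PX$, where the scaling laws of $X$ lie along the coordinate axes and the unknown matrix $P$ mixes them. The real parts $h_1,\dots,h_n$ of the eigenvalues of $H$ define the \emph{Hurst distribution}
\begin{equation}\label{e:mu}
\mu_h=\frac1n\sum_{i=1}^n\delta_{h_i}.
\end{equation}
It records which scaling laws are present in the system, and in what proportions. This paper determines how many observations $Y(1),\dots,Y(\nu)$ are needed to estimate it.

Abry and Didier (2018a) showed in dimension two that the eigenvalues of the sample wavelet variance separate the scaling laws at coarse scales. The first open issue listed in their paper is the amount of data that the problem requires, in particular in high dimension. The method was extended to any fixed dimension in Abry and Didier (2018b), and Abry, Didier and Li (2019) used wavelet variances at two scales to demix independent components. Abry, Boniece, Didier and Wendt (2024) treated a fixed number of scaling laws in high-dimensional noise. The closest work to ours is that of Abry, Didier, Orejola and Wendt (2024, 2025), who let the number of scaling laws grow. In their model the entries of $X$ are independent fractional Brownian motions (FBMs), with exponents drawn from a finitely supported law whose smallest atom is $\varpi$. They estimate this law consistently from wavelet eigenvalues at a scale $a$, provided that
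$$
n=o\big(\sqrt{\nu/a}\big),\qquad \nu=o(a^{1+2\varpi}).
$$
Together these conditions force $n=o(\nu^{1/3})$. To our knowledge, neither a consistency result for $n$ comparable to $\nu$ nor a minimax lower bound has been published for this problem.

We prove two theorems, both for the Wasserstein distance $d_W$. The first concerns mixtures of independent FBMs with arbitrary $P\in GL(n,\R)$. For all $n$ and $\nu$, with $m=\min\{n,\nu\}$,
\begin{equation}\label{e:intro}
\inf_{\widehat\mu}\,\sup_{h,P}\,\E\,d_W(\widehat\mu,\mu_h)\ \asymp\ \frac{\sqrt{m/\nu}}{\log(1+m)}+\Big(1-\frac{\nu}{n}\Big)_+
\end{equation}
(Theorem \ref{t:rate}). Thus the risk stays of order $1/\log\nu$ from $n=\nu/2$ up to $n=\nu+\nu/\log\nu$, and it is bounded away from zero once $n/\nu$ is bounded away from one from above. The second theorem concerns correlated OFBMs and, more generally, Gaussian processes whose scaling holds only approximately (Theorem \ref{t:threshold}). The Hurst distribution can be estimated consistently
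\begin{itemize}
\item under arbitrary mixing, if and only if $\limsup n/\nu\le1$;
\item under well-conditioned mixing, if and only if $\limsup\log n/\log\nu\le1$.
\end{itemize}
In particular, the dimension may far exceed the number $\nu/a$ of wavelet coefficients at the scales where the power laws become visible.

The range $n\approx\nu$ needs a method that does not invert a sample wavelet variance. Take $n=\nu-1$. The $n$ observed series of increments span a hyperplane of $\R^\nu$, which does not depend on $P$. We show that its normal vector $w$ behaves like the direction of a Gaussian vector whose \emph{inverse} covariance is a mixture of the covariance matrices $\Gamma_g$ of fractional Gaussian noise. The mixing measure, reweighted by $g\mapsto w^*\Gamma_gw$, is close to the Hurst distribution. This leads to the estimator
\begin{equation}\label{e:design}
\widehat\pi\in\arg\max_{\pi}\ \log\det\int\frac{\Gamma_g}{w^*\Gamma_gw}\,\pi(dg),
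\end{equation}
where $\pi$ ranges over probability measures. This is a concave problem of $D$-optimal design type (Kiefer and Wolfowitz (1960)), and it has no tuning parameter. When $n/\nu$ is small we use wavelet eigenvalues instead, after removing their bias to high order.

Our results are related to the estimation of a covariance spectrum from independent samples (El Karoui (2008), Kong and Valiant (2017)). The recovery of a measure from its moments, and moment estimates built from independent subsamples, come from the latter paper. Its consistency range $n\le\nu^{1+o(1)}$ reappears in our second threshold. Logarithmic gains by moment matching are known for discrete distributions (Han, Jiao and Weissman (2018)) and for spectra of quantum states (Bakshi, Singh and Tan (2026)). Our bias reduction has the same purpose as the jackknife of Koltchinskii (2022). It uses the zeros of the truncated exponential series, which also serve to factor matrix exponentials (Ostmeyer (2023)). The lower bounds use second moment calculations for spiked covariance models (cf.\ Onatski, Moreira and Hallin (2013)). The normal vector of a random hyperplane was studied by Nguyen and Vu (2018) for i.i.d.\ entries, where it is asymptotically isotropic. Here its anisotropy carries the information.

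The paper is organized as follows. Section \ref{s:notation} sets up the models, and Section \ref{s:wavelet} collects the wavelet estimates. Section \ref{s:rate} proves \eqref{e:intro}, and Section \ref{s:threshold} establishes the two thresholds. Section \ref{s:open} lists what remains open. The appendices contain the proofs of auxiliary results.

\section{Notation and assumptions}\label{s:notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $*$ for Hermitian transposition. Inequalities between Hermitian matrices are in the sense of quadratic forms. Let $\Delta X(t)=X(t)-X(t-1)$ and $\widehat u(\lambda)=\sum_tu_te^{it\lambda}$. For probability measures on $\R$ with distribution functions $F,F'$,
$$
d_W(\mu,\mu')=\int|F-F'|=\sup\Big\{\int\varphi\,d(\mu-\mu'):\ \varphi\text{ is 1-Lipschitz}\Big\}.
$$
Thus $d_W(\mu_h,\mu_{h'})$ is the average distance between the ordered entries of $h$ and $h'$. Estimators may be randomized, and optimizers are understood to be measurable selections.

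Fix $\epsilon\in(0,1/2)$ and $\kappa\ge2$, and let $\I=[\epsilon,1-\epsilon]$. The positive constants $c,C$ depend only on $\epsilon$, and on $\kappa$ when (M2) below is assumed. Subscripts such as $C_j$ indicate dependence on an octave $j$. We observe
$$
Y(t)=PX(t),\qquad t=1,\dots,\nu,
$$
where $P\in GL(n,\R)$ is unknown and $X(0)=0$. For $h\in\I^n$ let $R=\diag(h_1,\dots,h_n)$. We consider two assumptions.

\medskip
\noindent{\sc Assumption (M1)}: the entries of $X$ are independent standard FBMs with exponents $h_1,\dots,h_n$.

\medskip
\noindent{\sc Assumption (M2)}: $X$ is centered Gaussian with stationary increments. The $2\pi$-periodic spectral density matrix $f$ of $\Delta X$ is $C^2$ outside $2\pi\Z$ and satisfies, for $0<|\lambda|\le\pi$,
\begin{gather}
\|f^{(r)}(\lambda)\|\le\kappa|\lambda|^{\epsilon-1-r},\quad r=0,1,2,\label{e:smooth}\\
L(\lambda)^{-1}|\lambda|^{I-2R}\le f(\lambda)\le L(\lambda)|\lambda|^{I-2R},\qquad L(\lambda)=\kappa(1+|\log|\lambda||)^\kappa.\label{e:power}
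\end{gather}

\begin{example}\label{ex:ofbm}
Let $Y$ be an OFBM with Hurst matrix $PJP^{-1}$, where $J$ is in real Jordan form, and with spectral parameter $A$ in its harmonizable representation (Didier and Pipiras (2011)). Suppose that the eigenvalues of $J$ have real parts $h_i\in\I$. Suppose also that their imaginary parts, the sizes of the Jordan blocks, $\|P^{-1}A\|$ and $\|A^{-1}P\|$ are at most $\kappa'$. Then $X=P^{-1}Y$ satisfies (M2) with $\kappa$ depending only on $\kappa'$ and $\epsilon$ (see Appendix \ref{a:basic}). Time reversibility is not needed. In particular (M1) implies (M2) for large $\kappa$, and we take $\kappa$ that large.
\end{example}

Let $\Gamma_g$ be the $\nu\times\nu$ covariance matrix of fractional Gaussian noise with exponent $g$. Its $(t+k,t)$ entry is
$$
\tfrac12\big(|k+1|^{2g}-2|k|^{2g}+|k-1|^{2g}\big)=\int_{-\pi}^{\pi}e^{ik\lambda}f_g(\lambda)\,d\lambda,\qquad
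f_g(\lambda)=c(g)\sin^2\frac\lambda2\,\sum_{l\in\Z}|\lambda+2\pi l|^{-1-2g}.
$$
The normalizing factor $c(g)$, and hence $f_g$, is holomorphic in the strip $0<\Re g<1$. We have
\begin{equation}\label{e:fg}
|f_g(\lambda)|\le C|\lambda|^{1-2\Re g}\ \text{ locally uniformly in the strip},\qquad f_g(\lambda)\ge c|\lambda|\ \text{ for }g\in\I.
\end{equation}
For a finite measure $\rho$ on $\I$ we put $\Gamma_\rho=\int\Gamma_g\,\rho(dg)$.

\begin{lemma}\label{l:gamma}
Let $\nu\ge2$ and $g\in\I$.
\begin{itemize}
\item[(i)] $c\nu^{-1}I\le\Gamma_g\le\nu I$. If $g\le1/2$, then $\|\Gamma_g-I\|<1$.
\item[(ii)] There are matrices $\Gamma'_g$, all in one space of symmetric matrices of dimension at most $C\log\nu$, such that $\|\Gamma_g-\Gamma'_g\|\le\nu^{-10}$.
\end{itemize}
\end{lemma}

We use three standard Gaussian estimates. For a standard normal vector $z$ and a real symmetric matrix $B$,
\begin{equation}\label{e:quad}
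\Prob\big(|z^*Bz-\tr B|>2\|B\|_2\sqrt t+2\|B\|t\big)\le2e^{-t}
\end{equation}
(Boucheron, Lugosi and Massart (2013), Example 2.12). Next, let $D_1,\dots,D_m\in\R^n$ be centered and jointly Gaussian, with joint covariance matrix at most $\Lambda I$, and let $b_k$ be complex numbers with $|b_k|\le1$. Applying \eqref{e:quad} on a $1/4$-net of the sphere shows that, for $t\ge1$ and with probability at least $1-e^{-t}$,
\begin{equation}\label{e:norm}
\Big\|\sum_kb_k(D_kD_k^*-\E D_kD_k^*)\Big\|\le C\Lambda\big(\sqrt{m(n+t)}+n+t\big).
\end{equation}
Finally (Devroye, Mehrabian and Reddad (2018), Theorem 1.1),
\begin{equation}\label{e:tv}
d_{TV}\big(N(0,\Sigma),N(0,\Sigma')\big)\le\tfrac32\|\Sigma^{-1/2}(\Sigma'-\Sigma)\Sigma^{-1/2}\|_2 .
\end{equation}

\section{Wavelet analysis}\label{s:wavelet}

We work with the Haar coefficients of the increments,
$$
D(2^j,k)=X(2^{j+1}k)-2X(2^{j+1}k+2^j)+X(2^{j+1}(k+1)),\qquad j,k\ge0.
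$$
The support of this coefficient is $[2^{j+1}k,2^{j+1}(k+1)]$, and $PD(2^j,k)$ is observed if the support lies in $[0,\nu]$. Let $\Sigma_j=\E D(2^j,k)D(2^j,k)^*$. For an interval $T\subseteq[0,\nu]$, the sample wavelet variance $W_T(2^j)$ is the average of $PD(2^j,k)D(2^j,k)^*P^*$ over the coefficients supported in $T$. The next proposition is proved in Appendix \ref{a:basic}. Its constants do not depend on the dimension.

\begin{proposition}\label{p:wave}
Assume (M2) and fix $j\ge0$.
\begin{itemize}
\item[(P1)] The joint covariance matrix of any finite family of distinct coefficients of octaves at most $j$ lies between $c_jI$ and $C_jI$.
\item[(P2)] Let $T_1,\dots,T_K\subseteq[0,\nu]$ be intervals at mutual distance at least $l\ge1$. For each $b$, collect the coefficients of octaves at most $j$ supported in $T_b$. The joint law of these $K$ collections is within total variation distance $C_j(n\nu/l^3)^{1/2}$ of the product of their laws.
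\item[(P3)] $c(1+j)^{-\kappa}4^{jR}\le\Sigma_j\le C(1+j)^{\kappa}4^{jR}$. Under (M1), $\Sigma_j=(4I-4^R)4^{jR}$.
\end{itemize}
\end{proposition}

\section{The minimax rate for mixed fractional Brownian motions}\label{s:rate}

Throughout this section we assume (M1).

\begin{theorem}\label{t:rate}
For $n,\nu\ge1$ and $m=\min\{n,\nu\}$, let
$$
r(n,\nu)=\frac{\sqrt{m/\nu}}{\log(1+m)}+\Big(1-\frac\nu n\Big)_+ .
$$
There are constants $c,C>0$, depending only on $\epsilon$, such that
$$
c\,r(n,\nu)\le\inf_{\widehat\mu}\ \sup_{h\in\I^n,\ P\in GL(n,\R)}\E\,d_W(\widehat\mu,\mu_h)\le C\,r(n,\nu).
$$
For $n\le\nu$, the lower bound holds even if $P$ is known to be orthogonal.
\end{theorem}

\begin{remark}
Suppose, as in Abry, Didier, Orejola and Wendt (2024), that the $h_i$ are drawn independently from a law $\pi$ and that $P$ is independent of $X$. Since $\E\,d_W(\mu_h,\pi)\le n^{-1/2}$, the theorem gives an estimator of $\pi$ with risk at most $Cr(n,\nu)+n^{-1/2}$. It applies to every law on $\I$ and to every invertible $P$.
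\end{remark}

We construct two estimators, one for each range of $n/\nu$, and then prove the lower bounds.

\subsection{Comparable dimension and sample size: the null vector estimator}

\begin{definition}\label{d:null}
Form the $n\times\nu$ matrix $(\Delta Y(1),\dots,\Delta Y(\nu))$. If $n\ge\nu-1$, keep its first $\nu-1$ rows. Otherwise, append $\nu-1-n$ rows of independent standard normal variables. Let $w$ be a unit vector, with random sign, in the kernel of the resulting $(\nu-1)\times\nu$ matrix. The \emph{null vector estimator} $\widehat\pi$ is a maximizer in \eqref{e:design} over the probability measures on $\I$.
\end{definition}

Let $N=\max\{\nu,n+1\}$, and put $h_i=1/2$ for $n<i\le N$. The estimator targets the padded measure
$$
\mu_h^+=\frac1N\sum_{i=1}^N\delta_{h_i}=\frac nN\mu_h+\Big(1-\frac nN\Big)\delta_{1/2}.
$$

\begin{proposition}\label{p:null}
Let $n\le2\nu$, and let $\nu$ be larger than a constant depending on $\epsilon$. For every $h$ and $P$, with probability at least $1-C/\nu$,
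\begin{equation}\label{e:null}
d_W(\widehat\pi,\mu_h^+)\le\frac C{\log\nu}+C\,\frac{N-\nu}{\nu}.
\end{equation}
\end{proposition}

The proof uses three lemmas, all under the assumptions of the proposition. Let $\mathbf X$ be the $(N-1)\times\nu$ matrix made of the increments of $X$ and the appended rows. Its rows are independent with laws $N(0,\Gamma_{h_i})$. Left multiplication by an invertible matrix does not change a kernel. Hence $w$ spans the kernel of $G=O\mathbf X$, where $O$ is a deterministic $(\nu-1)\times(N-1)$ matrix with orthonormal rows. Let $\mathbb Q$ be the probability measure on the unit sphere $S^{\nu-1}$ with density proportional to
\begin{equation}\label{e:Q}
\det\big(O\diag(u^*\Gamma_{h_1}u,\dots,u^*\Gamma_{h_{N-1}}u)O^*\big)^{-1/2}.
\end{equation}
Up to a constant, this is the density of $Gu$ at the origin. The first lemma, proved in Appendix \ref{a:null}, says that events which are very unlikely under $\mathbb Q$ are unlikely for $w$.

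\begin{lemma}\label{l:compare}
For every Borel set $B\subseteq S^{\nu-1}$, we have $\Prob(w\in B)\le\nu^{-1}+e^{C\log^2\nu}\,\mathbb Q(B)$.
\end{lemma}

The second lemma gives an exact description of $\mathbb Q$.

\begin{lemma}\label{l:mixture}
One can construct jointly a random probability measure $\rho$ on $\I$ and random vectors $y\in\R^\nu$, $\xi\in\R^N$ with the following properties.
\begin{itemize}
\item[(i)] $u=y/\|y\|$ has law $\mathbb Q$.
\item[(ii)] Given $\rho$, the vector $y$ has law $N(0,\Gamma_\rho^{-1})$.
\item[(iii)] $(y^*\Gamma_gy)\,\rho(dg)=\sum_{i=1}^N\xi_i^2\delta_{h_i}(dg)$.
\item[(iv)] Given $u$, the vector $\xi$ is standard normal on a $\nu$-dimensional subspace of $\R^N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal S\subseteq\R^N$ be the row space of $\diag(O,1)$, which has dimension $\nu$. Give $(u,s)\in S^{\nu-1}\times\mathcal S$ the density proportional to
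$$
\exp\Big(-\frac12\sum_{i=1}^Ns_i^2\,u^*\Gamma_{h_i}u\Big).
$$
Since $\Gamma_{h_N}=I$, integrating out $s$ gives \eqref{e:Q}. Put $\xi_i=s_i(u^*\Gamma_{h_i}u)^{1/2}$. Then (iv) holds.

Now write $s=tv$ with $t=\|s\|$, and put $y=tu$ and $\rho=\sum_iv_i^2\delta_{h_i}$. Then (i) and (iii) hold. Both $\mathcal S$ and $\R^\nu$ have dimension $\nu$, so $du\,ds=t^{\nu-1}dt\,du\,dv=dy\,dv$. The density of $(y,v)$ is therefore proportional to $\exp(-y^*\Gamma_\rho y/2)$, which gives (ii).
\end{proof}

The third lemma shows that \eqref{e:design} recovers the measure in (iii).

\begin{lemma}\label{l:recover}
Let $\rho$ be a probability measure on $\I$, let $y\sim N(0,\Gamma_\rho^{-1})$, and put $a(g)=y^*\Gamma_gy$. Let $\widehat\pi$ be given by \eqref{e:design} with $w=y/\|y\|$. With probability at least $1-Ce^{-\nu^{1/4}}$,
$$
\Big|\int\varphi\,d\widehat\pi-\frac1\nu\int\varphi\,a\,d\rho\Big|\le\frac C{\log\nu}
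$$
simultaneously for all 1-Lipschitz functions $\varphi$ with $\varphi(1/2)=0$.
\end{lemma}

\begin{proof}
For a fixed $\nu\times\nu$ matrix $0\le B\le I$ and $z=\Gamma_\rho^{1/2}y$, \eqref{e:quad} gives
\begin{equation}\label{e:dev}
|z^*Bz-\tr B|\le\nu^{3/4}\quad\text{with probability at least }1-2e^{-\nu^{1/4}}.
\end{equation}
In particular, we may assume that $\int a\,d\rho=\|z\|^2$ is within $\nu^{3/4}$ of $\nu$.

\emph{Step 1: a likelihood bound.} We use the entropy argument for maximum likelihood (cf.\ Wong and Shen (1995)). Let $\ell(\Gamma)=\log\det\Gamma-y^*\Gamma y$ and $\widehat\rho=\nu\widehat\pi/a$. Every nonzero finite measure on $\I$ has the form $t\pi/a$, with $t>0$ and $\pi$ a probability measure. Moreover,
$$
\ell(\Gamma_{t\pi/a})=\log\det\Gamma_{\pi/a}+\nu\log t-t.
$$
So $\widehat\rho$ maximizes $\rho'\mapsto\ell(\Gamma_{\rho'})$, and $\int a\,d\widehat\rho=\nu$. By Lemma \ref{l:gamma}(i), its total mass lies in $[\nu^{-3},\nu^3]$.

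By Lemma \ref{l:gamma}(ii), the matrices $\Gamma_{\rho'}$ with $\rho'$ a probability measure have a $C\nu^{-10}$-net of size $e^{C\log^2\nu}$. Combine it with a geometric grid of total masses and use Lemma \ref{l:gamma}(i). This gives a deterministic set $\mathcal N$ of at most $e^{C\log^2\nu}$ positive definite matrices, one of which, say $\Gamma$, satisfies
$$
e^{-1/\nu}\Gamma\le\Gamma_{\widehat\rho}\le e^{1/\nu}\Gamma.
$$
It follows that $\ell(\Gamma)\ge\ell(\Gamma_{\widehat\rho})-C\ge\ell(\Gamma_\rho)-C$.

For a fixed $\Gamma$, let $\lambda_1,\dots,\lambda_\nu$ be the eigenvalues of $\Gamma_\rho^{-1}\Gamma$. The Hellinger affinity of the two Gaussian laws is
$$
\E\,e^{(\ell(\Gamma)-\ell(\Gamma_\rho))/4}=\prod_i\cosh\big(\tfrac12\log\lambda_i\big)^{-1/2}.
$$
By Markov's inequality and a union bound over $\mathcal N$, with probability at least $1-e^{-\nu^{1/4}}$ the chosen $\Gamma$ satisfies $\sum_i\min\{\log^2\lambda_i,1\}\le C\nu^{1/4}$. Put $\eta=\nu^{-1/4}$. Then at most $C\nu^{3/4}$ indices have $|\log\lambda_i|>\eta$. Hence, as quadratic forms,
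\begin{equation}\label{e:codim}
e^{-2\eta}\Gamma_\rho\le\Gamma_{\widehat\rho}\le e^{2\eta}\Gamma_\rho\quad\text{on a subspace of codimension at most }C\nu^{3/4}.
\end{equation}

\emph{Step 2: moments.} Let $m_j=\int(4-4^g)4^{jg}\rho(dg)$, and define $\widehat m_j$ from $\widehat\rho$ in the same way. Let $V$ and $\widehat V$ be the Gram matrices, with respect to $\Gamma_\rho$ and $\Gamma_{\widehat\rho}$, of the $M=\lfloor\nu2^{-j-1}\rfloor$ Haar vectors that define the coefficients of octave $j$. By (P3), their diagonal entries equal $m_j$ and $\widehat m_j$. By self-similarity and (P1) at octave $0$, we have $\|V\|\le Cm_j$ and $\|\widehat V\|\le C\widehat m_j$.

Pull the subspace in \eqref{e:codim} back to $\R^M$, and compute traces in an orthonormal basis adapted to it. We obtain
$$
M\widehat m_j\le e^{2\eta}Mm_j+C\nu^{3/4}\widehat m_j,
$$
as well as the same inequality with $m_j$ and $\widehat m_j$ exchanged. Since $m_j\le C4^j$,
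\begin{equation}\label{e:moments}
|\widehat m_j-m_j|\le C8^j\nu^{-1/4}\qquad\text{whenever }2^j\le\nu^{1/8}.
\end{equation}
The case $j=0$ shows that $\widehat\rho(\I)\le C$.

\emph{Step 3: high frequencies.} For a small $\beta>0$, write $a=a_0+a_1$, where
$$
a_1(g)=\int_{\nu^{-\beta}<|\lambda|\le\pi}|\widehat y(\lambda)|^2f_g(\lambda)\,d\lambda .
$$
On this range of frequencies, \eqref{e:fg} gives $|f_g|\le C\nu^{2\beta}f_{g'}$ for all $g'\in\I$ and all $g$ in a fixed complex neighborhood of $\I$. Integrating over $g'$ with respect to $\rho$ gives $|a_1(g)|\le C\nu^{1+2\beta}$. Thus
$$
\psi(\theta)=\frac{a_1(\log_4\theta)}{\nu(4-\theta)}
$$
is holomorphic and bounded by $C\nu^{2\beta}$ in a fixed neighborhood of the interval $4^{\I}$. By Bernstein's theorem (DeVore and Lorentz (1993), Chapter 7), it is within $C\nu^{2\beta}e^{-c_1J}$ of a polynomial of degree $J$ on that interval.

The coefficients of a polynomial of degree $2J$ are at most $C^J$ times its supremum on $4^{\I}$. Hence, if $4^J\le\nu^{1/8}$, \eqref{e:moments} shows that every polynomial $q$ of degree at most $J$ with $|q|\le2$ on $4^\I$ satisfies
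$$
\frac1\nu\Big|\int q(4^g)a_1(g)\,(\widehat\rho-\rho)(dg)\Big|\le C\nu^{2\beta}\big(e^{-c_1J}+C_1^J\nu^{-1/4}\big).
$$
Here $c_1$ and $C_1\ge4$ do not depend on $\beta$. Choose $J=\lfloor c_2\log\nu\rfloor$ with $C_1^J\le\nu^{1/8}$, and then $\beta=\min\{c_1c_2,1/8\}/3$. We get
\begin{equation}\label{e:high}
\frac1\nu\Big|\int q(4^g)a_1(g)\,(\widehat\rho-\rho)(dg)\Big|\le C\nu^{-\beta}.
\end{equation}

\emph{Step 4: low frequencies.} We have $\int a_0\,d\rho=y^*\Gamma^0y$, where $0\le\Gamma^0\le\Gamma_\rho$ is the part of $\Gamma_\rho$ due to the frequencies $|\lambda|\le\nu^{-\beta}$. Let $k=\lceil8\nu^{1-\beta}\rceil$. If $u\in\R^\nu$ is orthogonal to all polynomial sequences of degree less than $k$, Taylor's formula gives
$$
|\widehat u(\lambda)|\le\sqrt\nu\,\|u\|\,\nu^{(1-\beta)k}/k!\le\sqrt\nu\,(e/8)^k\|u\|,\qquad|\lambda|\le\nu^{-\beta}.
$$
For such $u$, Lemma \ref{l:gamma}(i) yields $u^*\Gamma^0u\le\nu^{-1}u^*\Gamma_\rho u$. So $B=\Gamma_\rho^{-1/2}\Gamma^0\Gamma_\rho^{-1/2}$ lies between $0$ and $I$, and it has at most $k$ eigenvalues above $1/\nu$. Thus $\tr B\le k+1$, and by \eqref{e:dev} we may assume that $\int a_0\,d\rho\le C\nu^{1-\beta}$. Taking $q=1$ in \eqref{e:high}, we also get
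$$
\int a_0\,d\widehat\rho=\nu-\int a_1\,d\widehat\rho\le\nu-\int a\,d\rho+C\nu^{1-\beta}\le C\nu^{1-\beta}.
$$

By Jackson's theorem (DeVore and Lorentz (1993), Chapter 7), there is a polynomial $q$ of degree $J$ with $|\varphi(g)-q(4^g)|\le C/J$ on $\I$. Since $\widehat\pi=a\widehat\rho/\nu$, Steps 3 and 4 bound the quantity in the lemma by $C/J+C\nu^{-\beta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:null}]
Work first with the construction of Lemma \ref{l:mixture}. Given $u$, we can write $\xi=Uz'$, where $U$ is an $N\times\nu$ isometry and $z'$ is standard normal. For $A\subseteq\{1,\dots,N\}$, the sum $\sum_{i\in A}\xi_i^2$ is a quadratic form in $z'$. Its matrix lies between $0$ and $I$, and its trace lies between $|A|-(N-\nu)$ and $|A|$.

Order the indices by the value of $h_i$, and apply \eqref{e:dev} to the $N$ initial segments. Summation by parts then shows that, with probability at least $1-2Ne^{-\nu^{1/4}}$,
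$$
\Big|\frac1\nu\sum_i\xi_i^2\varphi(h_i)-\int\varphi\,d\mu_h^+\Big|\le C\,\frac{N-\nu+\nu^{3/4}}{\nu}
$$
for all $\varphi$ as in Lemma \ref{l:recover}. Apply that lemma conditionally on $\rho$, and use Lemma \ref{l:mixture}(iii). It follows that the set of unit vectors for which \eqref{e:null} fails has $\mathbb Q$-measure at most $C\nu e^{-\nu^{1/4}}$. Lemma \ref{l:compare} completes the proof.
\end{proof}

\subsection{Small dimension ratios: debiased wavelet eigenvalues}

Let $\sigma=\sqrt{n/\nu}$ and $K=\lceil\log(1+n)\rceil$, so that $K\le n$. Define complex weights $\omega_1,\dots,\omega_K$ by
$$
\sum_{r=0}^K\frac{t^r}{r!}=\prod_{b=1}^K(1+\omega_bt).
$$

\begin{lemma}\label{l:weights}
We have $\sum_b\omega_b=1$ and $|\omega_b|\le4/K$. If $V_1,\dots,V_K$ are i.i.d.\ centered real random vectors with finite moments, then $\E\,p(\sum_b\omega_bV_b)=p(0)$ for every polynomial $p$ of degree at most $K$.
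\end{lemma}

\begin{proof}
For $|t|\le K/4$, the omitted tail of the exponential series has modulus at most $4^{-K}e^K<e^{-K/4}\le|e^t|$. So the truncated series has no zero in this disc, and $|\omega_b|\le4/K$. Its logarithm is $t+O(t^{K+1})$, whence $\sum_b\omega_b=1$ and $\sum_b\omega_b^r=0$ for $2\le r\le K$. The joint cumulants of order $r$ of $\sum_b\omega_bV_b$ are those of $V_1$ multiplied by $\sum_b\omega_b^r$. They vanish for $1\le r\le K$, and therefore so do the moments of these orders.
\end{proof}

\begin{definition}\label{d:eig}
Let $l=4\lfloor\nu/(8K)\rfloor$ and $T_b=[2(b-1)l,(2b-1)l]$, $b=1,\dots,K$. Put
$$
\widetilde W(2^j)=\sum_b\omega_bW_{T_b}(2^j),\qquad
\widehat\phi(\xi)=\frac1n\tr\exp\big(i\xi\,\widetilde W(1)^{-1}\widetilde W(2)\big),
$$
with $\widehat\phi=1$ if $\widetilde W(1)$ is singular. For $g\in\I^n$ let $\phi_g(\xi)=n^{-1}\sum_k\exp(i\xi4^{g_k})$. Given $\alpha\in(0,1]$, let $\Xi=\alpha\log(1+n)/\sigma$. The estimator $\widehat h$ minimizes, over $g\in\I^n$,
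$$
\|\widehat\phi-\phi_g\|_\Xi^2:=\int_{-\Xi}^{\Xi}|\widehat\phi(\xi)-\phi_g(\xi)|^2\,\frac{d\xi}{\xi^2}.
$$
\end{definition}

\begin{proposition}\label{p:eig}
There are $\sigma_0,\alpha>0$, depending only on $\epsilon$, such that for $\sigma\le\sigma_0$ and all $h$ and $P$,
$$
\E\,d_W(\mu_{\widehat h},\mu_h)\le\frac{C\sigma}{\log(1+n)}.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} Changing $P$ only conjugates $\widetilde W(1)^{-1}\widetilde W(2)$, so we may take $P=(4I-4^R)^{-1/2}$. By (P3), we then have $\E W_{T_b}(1)=I$ and $\E W_{T_b}(2)=4^R$. By (P2) we may treat the $K$ blocks as i.i.d., since this changes the risk by at most $C\sigma K^{3/2}\nu^{-1/2}\le C\sigma/K$.

Let $E=(E_0,E_1)=(\widetilde W(1)-I,\widetilde W(2)-4^R)$. The norm of a pair of matrices is understood as the larger of the two norms. Each wavelet coefficient enters $E$ with a weight of modulus at most $C/\nu$. By (P1) and \eqref{e:norm},
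$$
\Prob\big(\|E\|>C\sqrt{(n+t)/\nu}+C(n+t)/\nu\big)\le e^{-t},\qquad t\ge1.
$$
Put $\varrho=C_0\sigma$ and $\zeta=\|E\|/\varrho$, and let $\Omega=\{\|E\|\le1/2\}$. Take $C_0$ large and then $\sigma_0$ small. Then $\varrho\le1/2$ and, for $|\xi|\le\Xi$,
\begin{equation}\label{e:tails}
(\E\zeta^{8n})^{1/(8n)}\le\tfrac18,\qquad\Prob(\Omega^c)\le e^{-c\nu},\qquad\E\big[e^{40|\xi|\|E\|};\Omega\big]\le Ce^{C|\xi|\sigma}.
\end{equation}
The last bound uses $\xi^2/\nu\le\log^2(1+n)/n\le1$.

\emph{Step 2: the characteristic function.} Fix $|\xi|\le\Xi$. For a pair $E$ of complex matrices with $\|E\|<1$, let
$$
T(E)=(I+E_0)^{-1}(4^R+E_1),\qquad\Phi(E)=n^{-1}\tr e^{i\xi T(E)}.
$$
Then $\widehat\phi(\xi)=\Phi(E)$ on $\Omega$, and $\phi_h(\xi)=\Phi(0)$. For $\|E\|\le1/2$ we have $\|T(E)-4^R\|\le10\|E\|$. Since $e^{i\xi4^R}$ is unitary, it follows that $\|e^{i\xi T(E)}\|\le e^{10|\xi|\|E\|}$. The derivative of $T$ in the direction $V=(V_0,V_1)$ is $(I+E_0)^{-1}(V_1-V_0T(E))$. Therefore,
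\begin{equation}\label{e:deriv}
|\Phi'(E)V|\le20|\xi|e^{10|\xi|\|E\|}\frac{\|V\|_2}{\sqrt n},\qquad|\Phi(E)-\Phi(0)|\le20|\xi|\|E\|e^{10|\xi|\|E\|}.
\end{equation}
Expand $\Phi=\sum_r\Phi_r$ into homogeneous polynomials, and let $B=20|\xi|e^{10|\xi|\varrho}$. Cauchy's estimates on the ball of radius $\varrho$ give, for $r\ge1$ and all $E$,
\begin{equation}\label{e:cauchy}
|\Phi_r(E)|\le B\varrho\,\zeta^r,\qquad|\Phi_r'(E)V|\le B\zeta^{r-1}\|V\|_2/\sqrt n.
\end{equation}

Let $p=\sum_{r\le K}\Phi_r$. By Lemma \ref{l:weights}, $\E p(E)=\Phi(0)$. To bound the variance, let $\mathbf D$ be the matrix whose columns are the wavelet coefficients in use. A perturbation $\delta$ of $\mathbf D$ changes $E$, to first order, by at most $C\nu^{-1}\|\mathbf D\|\|\delta\|_2$ in Hilbert--Schmidt norm. Also, $\E\|\mathbf D\|^4\le C\nu^2$ by \eqref{e:norm}. The Gaussian Poincar\'e inequality, (P1), \eqref{e:tails} and \eqref{e:cauchy} now give
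$$
\E|p(E)-\Phi(0)|^2\le\frac{CB^2}{n\nu^2}\,\E\Big[\|\mathbf D\|^2\Big(\sum_{r=1}^K\zeta^{r-1}\Big)^2\Big]\le\frac{CB^2\sigma^2}{n^2}.
$$

On $\Omega$, the remainder satisfies
$$
|\Phi(E)-p(E)|\le2B\varrho\,e^{10|\xi|\|E\|}(2\zeta)^{K+1}.
$$
For $\zeta\le1/2$ this follows by summing \eqref{e:cauchy} over $r>K$. For $\zeta>1/2$ it follows by bounding $\Phi(E)-\Phi(0)$ with \eqref{e:deriv} and $p(E)-\Phi(0)$ with \eqref{e:cauchy}. By \eqref{e:tails}, the $L^4$ norm of $(2\zeta)^{K+1}$ is at most $4^{-K-1}\le1/n$. The Cauchy--Schwarz inequality then yields
$$
\E\big[|\widehat\phi(\xi)-\phi_h(\xi)|^2;\Omega\big]\le C\xi^2\sigma^2n^{-2}e^{C_2|\xi|\sigma}.
$$
Choose $\alpha=\min\{1,1/(2C_2)\}$. Since $\|\phi_{\widehat h}-\phi_h\|_\Xi\le2\|\widehat\phi-\phi_h\|_\Xi$, integration over $\xi$ gives
\begin{equation}\label{e:L2}
\E\big[\|\phi_{\widehat h}-\phi_h\|_\Xi^2;\Omega\big]\le C\sigma n^{-3/2}\log(1+n).
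\end{equation}

\emph{Step 3: inversion.} Let $F$ be the difference between the empirical distribution functions of $(4^{\widehat h_k})_k$ and $(4^{h_k})_k$. Let $\chi$ be the probability density proportional to $(\sin(\Xi x/4)/x)^4$, whose Fourier transform is supported in $[-\Xi,\Xi]$, and put $F_1=F*\chi$. As $F$ has total variation at most $2$, we have $\int|F-F_1|\le C/\Xi$. By Plancherel's theorem, $\int F_1^2\le\|\phi_{\widehat h}-\phi_h\|_\Xi^2$.

Since $F$ takes values in $n^{-1}\Z$, we have $|F|\le nF^2$. Considering separately the cases $|F_1|\le|F|/2$ and $|F_1|>|F|/2$, we get $|F|\le2|F-F_1|+4nF_1^2$. Hence
$$
d_W(\mu_{\widehat h},\mu_h)\le\int|F|\le C/\Xi+4n\|\phi_{\widehat h}-\phi_h\|_\Xi^2.
$$
By \eqref{e:tails} and \eqref{e:L2}, the risk is at most $C/\Xi+C\sigma n^{-1/2}\log(1+n)+e^{-c\nu}\le C\sigma/\log(1+n)$.
\end{proof}

\subsection{Lower bounds}\label{s:lower}

We hide the scaling laws in random directions and replace them one at a time. Let $q=\lceil n/2\rceil$ and $d=n-q+1\ge n/2$. For $\nu\times\nu$ matrices $E,E'$, define $\beta_r(E,E')$ as the coefficient of $z^r$ in $\det(I-zEE')^{-1/2}$, multiplied by $(1/2)_r/(d/2)_r$. Here $(x)_r=x(x+1)\cdots(x+r-1)$. Note that $\beta_r$ is a polynomial of degree at most $r$ in $E$.

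Let $\pi_0,\pi_1$ be finitely supported laws of a pair $(s,g)\in[1/2,1]\times[\epsilon,1/2]$. Under the prior $a\in\{0,1\}$, the pairs $(s_i,h_i)$ are i.i.d.\ with law $\pi_a$ for $i\le q$, and equal to $(1,1/2)$ for $i>q$. The mixing matrix is $P=U\diag(\sqrt{s_1},\dots,\sqrt{s_n})$, with $U$ an independent Haar orthogonal matrix. Put
$$
\mathcal B_r=\iint\beta_r(s\Gamma_g-I,\,s'\Gamma_{g'}-I)\ (\pi_0-\pi_1)(ds,dg)\,(\pi_0-\pi_1)(ds',dg').
$$
The following lemma is proved in Appendix \ref{a:lower}.

\begin{lemma}\label{l:hybrid}
\begin{itemize}
\item[(i)] Suppose that the $g$-marginals $\bar\pi_0,\bar\pi_1$ are supported in a common interval of length $\tau$. Then every estimator has Bayes risk, under one of the two priors, at least
$$
\frac14\,d_W(\bar\pi_0,\bar\pi_1)\Big(1-q\Big(\sum_{r\ge1}\mathcal B_r\Big)^{1/2}\Big)-\frac{\tau}{\sqrt q}.
$$
\item[(ii)] If the complex matrices $E,E'$ satisfy $\|E\|_2^2,\|E'\|_2^2\le M$ and $\|E\|^2,\|E'\|^2\le b$, then
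$$
|\beta_r(E,E')|\le\prod_{i=0}^{r-1}\frac{M+2ib}{d+2i}.
$$
If moreover $b=1$, $M\le d/8$ and $1\le k\le d/8$, then $\sum_{r\ge k}|\beta_r(E,E')|\le2((M+2k)/d)^k$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{p:lower}
If $n\le2\nu$, the minimax risk over orthogonal $P$ is at least $c\sqrt{n/\nu}/\log(1+n)$. If $n>\nu$, the minimax risk over $P\in GL(n,\R)$ is at least $(1/2-\epsilon)(1-\nu/n)$.
\end{proposition}

\begin{proof}
Let $E(t)=\Gamma_{1/2-t}-I$ for complex $|t|\le1/8$. This is a Toeplitz matrix with symbol $2\pi f_{1/2-t}-1$. By \eqref{e:fg} and the Schwarz lemma, the symbol is bounded in modulus by $C|t||\lambda|^{-1/4}$. Parseval's identity then bounds $\|E(t)\|_2$. Splitting the frequencies at $|\lambda|=1/\nu$ and using $|\widehat u|^2\le\nu\|u\|^2$ bounds $\|E(t)\|$. The result is
\begin{equation}\label{e:Et}
\|E(t)\|_2^2\le C\nu|t|^2,\qquad\|E(t)\|^2\le C\sqrt\nu\,|t|^2.
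\end{equation}
For bounded $n$, take $P=I$ and change a single exponent from $1/2$ to $1/2-c/\sqrt\nu$. By \eqref{e:tv} and \eqref{e:Et}, the two laws are within total variation distance $1/2$, and the first claim follows.

Now let $n\le2\nu$ be large, and put $\tau=c_0\sqrt{n/\nu}$ and $k=\lceil3\log n\rceil$. By Kong and Valiant (2017), Proposition 2, for every even $k'$ there are finitely supported laws on $[-1,1]$ with the same first $k'-2$ moments and at distance $d_W>1/(2k')$. After an affine map, we obtain two laws of $t\in[0,\tau]$ with the same first $k$ moments and at distance at least $c\tau/k$. Let $\pi_0,\pi_1$ be the corresponding laws of $(s,g)=(1,1/2-t)$. Then $P$ is orthogonal.

For small $c_0$, \eqref{e:Et} shows that on the disc $|t|\le4\tau$ we can use $M=d/8$ and $b=M/\sqrt\nu$ in Lemma \ref{l:hybrid}(ii). Let $k_1=\lfloor\sqrt n/2\rfloor\le\min\{\sqrt\nu,d/8\}$. For $r<k_1$ we get $|\beta_r|\le(3/8)^r$. Hence $\sum_{1\le r<k_1}\beta_r(E(t),E(t'))$ is holomorphic and bounded by $1$ for $|t|,|t'|\le4\tau$. For $t\in[0,\tau]$ it is within $4^{-k}$ of its Taylor polynomial of degree $k$ in $t$, which $\pi_0-\pi_1$ annihilates. For the terms $r\ge k_1$ we need only real $t,t'\in[0,\tau]$, where Lemma \ref{l:gamma}(i) allows $b=1$. Altogether,
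$$
\sum_{r\ge1}\mathcal B_r\le4\cdot4^{-k}+8(3/8)^{k_1}\le Cn^{-4}.
$$
Lemma \ref{l:hybrid}(i) bounds the risk below by $c\tau/k-\tau/\sqrt q\ge c\tau/\log n$.

For the second claim, split the $n\times\nu$ matrix of increments of $X$ into its first $\nu$ rows $\mathbf X_1$ and its remaining rows $\mathbf X_2$. Take
$$
P=\begin{pmatrix}I&0\\ tZ&I\end{pmatrix},
$$
where $Z$ has i.i.d.\ standard normal entries. Since $\mathbf X_1$ is almost surely invertible, the data are equivalent to $(\mathbf X_1,\ Z+t^{-1}\mathbf X_2\mathbf X_1^{-1})$. As $t\to\infty$, their law converges in total variation to that of $(\mathbf X_1,Z)$, whatever the last $n-\nu$ exponents are. Set these exponents all equal to $\epsilon$, or all equal to $1-\epsilon$. The two Hurst distributions are at distance $(1-2\epsilon)(1-\nu/n)$, and the two-point bound gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rate}]
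The lower bound follows from Proposition \ref{p:lower}. For $n>2\nu$, note that the second term of $r(n,\nu)$ dominates up to a constant.

If $n>2\nu$ or $\nu$ is bounded, then $r(n,\nu)\ge c$ and the upper bound is trivial. If $n\le\sigma_0^2\nu$, it is Proposition \ref{p:eig}. In the remaining case, let $\widehat h$ minimize $g\mapsto d_W(\widehat\pi,\mu_g^+)$ over $\I^n$. Then
$$
d_W(\mu_{\widehat h},\mu_h)=\frac Nn\,d_W(\mu^+_{\widehat h},\mu^+_h)\le\frac{2N}n\,d_W(\widehat\pi,\mu_h^+).
$$
Here $N/n\le C$ and $(N-\nu)/\nu\le2(1-\nu/n)_++1/\nu$, so Proposition \ref{p:null} gives the bound.
\end{proof}

\section{Consistency thresholds for general fractional systems}\label{s:threshold}

We now drop the independence of the components and exact self-similarity. Let $n=n(\nu)$ and $\nu\to\infty$. We say that the Hurst distribution is \emph{estimable} over a class of models if the minimax risk for $d_W$ over that class tends to zero.

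\begin{theorem}\label{t:threshold}
Assume (M2).
\begin{itemize}
\item[(i)] Over all $P\in GL(n,\R)$, the Hurst distribution is estimable if and only if $\limsup n/\nu\le1$.
\item[(ii)] Over all $P$ with $\|P\|,\|P^{-1}\|\le\kappa$, it is estimable if and only if $\limsup\log n/\log\nu\le1$.
\end{itemize}
Both statements also hold over every smaller class that contains the model (M1), such as the OFBMs of Example \ref{ex:ofbm} for large $\kappa'$.
\end{theorem}

\begin{proof}
We first prove sufficiency. Fix an octave $j\ge3$ and let $\delta=2^{-j-1}$. We show that the upper limit of the minimax risk is at most $C(\delta+j^{-1}\log j)$. Letting $j\to\infty$ then gives the claim. All limits below are uniform over the class.

\emph{Step 1: reduction to a fixed octave.} Let $B$ be an $n'\times n$ matrix of rank $n'\ge(1-6\delta)n$. Let $\theta_1,\dots,\theta_{n'}$ be the eigenvalues of $(B\Sigma_0B^*)^{-1}B\Sigma_jB^*$, and let $\mu_B$ be the empirical distribution of $j^{-1}\log_4\theta_i$. By (P3) and the Courant--Fischer principle, the ordered eigenvalues of $\Sigma_0^{-1}\Sigma_j$ are within a factor $C(1+j)^\kappa$ of the ordered numbers $4^{jh_i}$. The $\theta_i$ interlace these eigenvalues, so the two empirical distribution functions differ by at most $(n-n')/n$. Consequently,
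\begin{equation}\label{e:bias}
d_W(\mu_B,\mu_h)\le C(\delta+j^{-1}\log j).
\end{equation}

\emph{Step 2: preconditioning.} From the coefficients of octaves at most $j$ supported in $T_0=[0,(1-2\delta)\nu]$, we construct an $n'\times n$ matrix $Q$ with $n'\ge(1-6\delta)n$. It has the property that, with probability tending to one, all singular values of $B=QP$ lie in $[c_j,C_j]$. In case (ii), take $Q=I$.

In case (i), let $n'=\min\{n,\lfloor(1-5\delta)\nu\rfloor\}$, which is at least $(1-6\delta)n$ for large $\nu$. Let $\Pi$ select the first $n'$ coordinates, and write $\Pi P=P'O$ with $P'$ invertible and $OO^*=I$. Let $\mathbf Z$ have as columns the vectors $OD(2^i,k)$, $i\le j$, supported in $T_0$. For large $\nu$ there are $m\ge(1-3\delta)\nu$ of them. Put $S=\mathbf Z\mathbf Z^*/\nu$ and $Q=(P'SP'^*)^{-1/2}\Pi$. This matrix is computed from the data, and the singular values of $QP$ are those of $S^{-1/2}$.

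By (P1) and \eqref{e:norm}, $\|\mathbf Z\|\le C_j\sqrt\nu$ with probability tending to one. Again by (P1), for a unit vector $v$ and $0<t<1$,
$$
\Prob(\|\mathbf Z^*v\|\le2t\sqrt\nu)\le(C_jt)^m.
$$
The sphere has a net of mesh $t/C_j$ with at most $(3C_j/t)^{n'}$ points. Since $m-n'\ge2\delta\nu$, a union bound gives
$$
\Prob(\lambda_{\min}(S)<t^2)\le C_j^\nu\,t^{2\delta\nu}+o(1).
$$
This tends to zero for a small fixed $t$, so $Q$ has the required property.

\emph{Step 3: moments.} On the event of Step 2, the matrices $S_i=B\Sigma_iB^*$, $i\in\{0,j\}$, have their spectra in a fixed compact subinterval of $(0,\infty)$, and so does $S_0^{-1}S_j$. On such an interval, a probability measure is determined to any prescribed accuracy in $d_W$ by sufficiently accurate values of finitely many moments. Also, $x\mapsto1/x$ is a uniform limit of polynomials there, which lets us approximate the moments $\tr(S_0^{-1}S_j)^k/n'$. To estimate $\mu_B$ to any prescribed accuracy, it therefore suffices to estimate consistently finitely many traces
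\begin{equation}\label{e:words}
\frac1{n'}\tr(S_{i_1}\cdots S_{i_k}),\qquad i_1,\dots,i_k\in\{0,j\},\quad k\le K,
\end{equation}
where $K$ does not depend on $\nu$. One then selects a measure on the interval that best fits the estimated moments.

Place $K$ intervals $T_1,\dots,T_K$ in $[(1-\delta)\nu,\nu]$, with lengths and gaps of order $\delta\nu/K$. In both cases $n/\nu^2\to0$. By (P2), we may thus assume that the coefficients supported in $T_0,\dots,T_K$ form independent collections. Condition on the first one. Then
$$
\frac1{n'}\tr(W_1\cdots W_k),\qquad W_b=QW_{T_b}(2^{i_b})Q^*,
$$
is unbiased for \eqref{e:words}. With constants now depending on $j$ and $K$, (P1) gives $\Var(\tr(W_bM)/n')\le C\|M\|^2/\nu$ for every fixed matrix $M$. By \eqref{e:norm}, $\E\|W_b\|^2\le C(1+n/\nu)^2$. The Efron--Stein inequality therefore bounds the variance of the estimate by $C(1+n/\nu)^{2K}/\nu$, which tends to zero because $n\le\nu^{1+o(1)}$. Together with \eqref{e:bias}, this proves sufficiency.

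\emph{Step 4: necessity.} In case (i), this follows from Proposition \ref{p:lower}. In case (ii), suppose that $\nu\le n^{1-\eta}$ along a subsequence, for some $\eta>0$. Fix $k$ with $\eta(k+1)>2$. Choose distinct nodes $x_0,\dots,x_k\in[1/2,1]$ and Lagrange weights $\lambda_0,\dots,\lambda_k$ such that $\sum_i\lambda_ip(x_i)=p(0)$ for all polynomials $p$ of degree at most $k$. Let $\Lambda=\sum_i|\lambda_i|$, and in Lemma \ref{l:hybrid} take
$$
\pi_0=\frac1\Lambda\sum_i\big(\lambda_i^+\delta_{(x_i,1/2)}+\lambda_i^-\delta_{(x_i,\epsilon)}\big),\qquad
\pi_1=\frac1\Lambda\sum_i\big(\lambda_i^-\delta_{(x_i,1/2)}+\lambda_i^+\delta_{(x_i,\epsilon)}\big).
$$
Then $\|P\|\le1$ and $\|P^{-1}\|\le\sqrt2$. Since $\sum_i\lambda_i=1$, we have $d_W(\bar\pi_0,\bar\pi_1)=(1/2-\epsilon)/\Lambda$.

For $r\le k$, the function $s\mapsto\beta_r(s\Gamma_g-I,E')$ is a polynomial of degree at most $k$ whose value at $s=0$ does not depend on $g$. Hence $\mathcal B_r=0$. For $r>k$, apply Lemma \ref{l:hybrid}(ii) with $b=1$ and $M=\nu$. This gives
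$$
\sum_{r\ge1}\mathcal B_r\le8\Big(\frac{\nu+2k+2}{d}\Big)^{k+1}=o(n^{-2}).
$$
By Lemma \ref{l:hybrid}(i), the minimax risk along the subsequence is at least $(1/2-\epsilon)/(4\Lambda)-o(1)$. Both necessity arguments use only the model (M1), which proves the last assertion of the theorem.
\end{proof}

\section{Perspectives and open issues}\label{s:open}

The Hurst distribution of a Gaussian fractional system can be recovered with about one time point per dimension, whatever the coordinates, and with fewer if the coordinates are well conditioned. For independent components, Theorem \ref{t:rate} also gives the best attainable accuracy. When $n$ is comparable to $\nu$, this accuracy is only logarithmic, and no estimator can improve on it uniformly.

Four questions are left open: ($i$) the minimax rate under (M2), for which we have found only the thresholds; ($ii$) optimal rates when the Hurst distribution has a bounded number of well-separated atoms; ($iii$) whether the description of the null vector extends to non-Gaussian processes; ($iv$) the finite sample behavior of the estimators. The constants in the proofs have not been optimized, and we report no numerical experiments.

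\appendix

\section{Additional results}\label{a:basic}

\begin{proof}[Proof of Lemma \ref{l:gamma}]
The entries of $\Gamma_g$ are bounded by $1$, which gives the upper bound. Since $|\widehat u|^2\le\nu\|u\|^2$, \eqref{e:fg} gives
$$
u^*\Gamma_gu\ge\frac c\nu\int_{1/\nu<|\lambda|\le\pi}|\widehat u|^2\,d\lambda\ge\frac c\nu(2\pi-2)\|u\|^2.
$$
For $g<1/2$, the autocovariances at nonzero lags are negative and sum to $-1$. So the absolute row sums of $\Gamma_g-I$ are less than $1$. Also, $\Gamma_{1/2}=I$. This proves (i).

The entries of $\Gamma_g$ are entire functions of $g$, bounded by $2\nu^3$ on $|g-1/2|\le1$. The Taylor polynomial of $\Gamma_g$ at $1/2$ with $m$ terms thus has error at most $4\nu^42^{-m}$ on $\I$. Taking $m$ of order $\log\nu$ proves (ii).
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{ex:ofbm}]
Let $M_+=P^{-1}AA^*(P^{-1})^*$ and $M_-=\overline{M_+}$. The harmonizable representation gives
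$$
f(\lambda)=4\sin^2(\lambda/2)\sum_{k\in\Z}\Psi(\lambda+2\pi k),\qquad\Psi(x)=|x|^{-1}|x|^{-J}M_{\operatorname{sign}x}|x|^{-J^*}.
$$
The matrix $J-R$ commutes with $R$, has bounded norm, and satisfies $\||x|^{\pm(J-R)}\|\le C(1+|\log|x||)^{\kappa'}$. Hence $\Psi(x)$ is comparable to $|x|^{-I-2R}$ up to a factor $C(1+|\log|x||)^{2\kappa'}$. Moreover,
$$
\|\Psi^{(r)}(x)\|\le C|x|^{-1-r}\max\{|x|^{-\epsilon},|x|^{\epsilon-2}\},\qquad r=0,1,2.
$$
The terms with $k\ne0$ are therefore summable, with two derivatives, uniformly on $[-\pi,\pi]$. Conditions \eqref{e:smooth} and \eqref{e:power} now follow from the term $k=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:wave}]
A linear combination of the coefficients has the form $\sum_tu_t^*\Delta X(t)$. By orthogonality of the Haar vectors, $\|u\|$ is comparable to the norm of the combining vector. The sequence $u$ sums to zero over each dyadic block of length $2^{j+1}$. So its sequence of partial sums has norm at most $2^{j+1}\|u\|$, and
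$$
\int_{-\pi}^\pi\|\widehat u\|^2\lambda^{-2}\,d\lambda\le C_j\|u\|^2.
$$
By the Cauchy--Schwarz inequality, this implies $\int\|\widehat u\|^2\lambda^2\,d\lambda\ge c_j\|u\|^2$. Since $c\lambda^2I\le f(\lambda)\le C\lambda^{-2}I$, (P1) follows.

Consider two coefficients whose supports start at distinct points $t$ and $t'$. Their covariance matrix is a Fourier coefficient, of order $t-t'$, of $pf$, where $p$ is one of finitely many trigonometric polynomials with a double zero at the origin. By \eqref{e:smooth}, $pf$ is periodic and $C^1$, with an integrable second derivative. Two integrations by parts bound the operator norm of the covariance by $C_j|t-t'|^{-2}$. The covariances between different intervals thus have total squared Hilbert--Schmidt norm at most $C_jn\nu l^{-3}$. Now (P2) follows from (P1) and \eqref{e:tv}.

Finally,
$$
\Sigma_j=\int_{-\pi}^\pi\frac{4\sin^4(2^{j-1}\lambda)}{\sin^2(\lambda/2)}f(\lambda)\,d\lambda.
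$$
Insert \eqref{e:power}, substitute $x=2^j\lambda$, and use $L(2^{-j}x)\le C(1+j)^\kappa(1+|\log|x||)^\kappa$. This gives the bounds in (P3). The formula under (M1) follows from the covariance function of FBM.
\end{proof}

\section{The law of the null vector}\label{a:null}

\begin{proof}[Proof of Lemma \ref{l:compare}]
Replace every $\Gamma_{h_i}$ by the matrix $\Gamma'_{h_i}$ of Lemma \ref{l:gamma}(ii). By \eqref{e:tv}, this changes the law of $\mathbf X$ by at most $1/\nu$ in total variation. It changes the normalized density \eqref{e:Q} by a factor of at most $2$. So we may assume that the covariance matrices of the rows, now written $\Gamma_i$, span a space of dimension at most $C\log\nu$. The joint covariance matrix of the entries of $G=O\mathbf X$ lies between $c\nu^{-1}I$ and $2\nu I$.

For a matrix of full rank, let $\vol$ denote the product of its singular values. The linear Blaschke--Petkantschin formula (Schneider and Weil (2008), Theorem 7.2.1) states that, for nonnegative measurable functions $\Phi$ of a $(\nu-1)\times\nu$ matrix,
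$$
\int\Phi(G)\,dG=c_\nu\int_{S^{\nu-1}}\int_{\{Gu=0\}}\Phi(G)\vol(G)\,dG\,du.
$$
It follows that the density of $w$ with respect to $\mathbb Q$ is proportional to
$$
\mathcal V(u)=\E[\vol(G)\mid Gu=0].
$$
It suffices to show that $\mathcal V(u)/\mathcal V(u')\le e^{C\log^2\nu}$ for all unit vectors $u,u'$.

Let $T$ be the span of $u$, $u'$ and all the vectors $\Gamma_iu$, $\Gamma_iu'$. Its dimension $k$ is at most $C\log\nu$. Let $G_1$ be the restriction of $G$ to $T^\perp$, viewed as a $(\nu-1)\times(\nu-k)$ matrix. For $v\perp T$, the vectors $\mathbf Xv$ and $\mathbf Xu$ have cross-covariance $\diag(v^*\Gamma_iu)=0$. Hence $G_1$ is independent of $Gu$, and likewise of $Gu'$.

On $\{Gu=0\}$, the volume of $G$ is the absolute determinant of its restriction to $u^\perp=T^\perp\oplus(T\cap u^\perp)$. Thus
$$
\vol(G)=\vol(G_1)\,|\det M|,
$$
where $M$ is the restriction of $G$ to $T\cap u^\perp$, followed by the projection onto the orthogonal complement of the range of $G_1$. In orthonormal bases, $M$ is a $(k-1)\times(k-1)$ matrix. Given $G_1$ and $Gu=0$, it is Gaussian. Its covariance matrix is a compression of a Schur complement, so it lies between $c\nu^{-1}I$ and $2\nu I$. Its mean has Hilbert--Schmidt norm at most $C\nu^2\|G_1\|_2$.

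Write $|\det M|$ as the product of the distances from each column to the span of the previous ones. Given the previous columns, each distance has expectation at least $c\nu^{-1/2}$. In the other direction, $|\det M|\le\|M\|_2^{k-1}$. Therefore,
$$
\nu^{-Ck}\le\E\big[|\det M|\ \big|\ G_1,\,Gu=0\big]\le\nu^{Ck}(1+\|G_1\|_2)^k.
$$

Now represent $G_1$ as a linear image of a standard normal vector $z$ of dimension at most $\nu^2$, so that $\|G_1\|_2\le\sqrt{2\nu}\,\|z\|$. The function $\vol(G_1)$ is homogeneous of degree $\nu-k$ in $z$. After reweighting by it, $\|z\|$ has a chi distribution with at most $\nu^2+\nu$ degrees of freedom. Hence $\E[\vol(G_1)(1+\|G_1\|_2)^k]\le\nu^{Ck}\,\E\vol(G_1)$, and
$$
\nu^{-Ck}\,\E\vol(G_1)\le\mathcal V(u)\le\nu^{Ck}\,\E\vol(G_1).
$$
The same bounds hold for $u'$, with the same $G_1$. Since $k\le C\log\nu$, the proof is complete.
\end{proof}

\section{The replacement argument}\label{a:lower}

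\begin{proof}[Proof of Lemma \ref{l:hybrid}]
Pass from the first prior to the second by changing the law of one pair $(s_i,h_i)$ at a time. At step $i$, condition on the other $q-1$ random pairs and on the corresponding columns of $U$. The projection of the data onto these columns has the same law under both alternatives, and it is independent of the rest. The rest is a $d\times\nu$ matrix of increments. Given $u$ and $(s_i,h_i)$, it is Gaussian with covariance $I+uu^*\otimes E$, where $E=s_i\Gamma_{h_i}-I$ and $u$ is uniform on $S^{d-1}$. By Lemma \ref{l:gamma}(i), $\|E\|<1$.

Let $L_{u,E}$ be the density of this Gaussian law with respect to the standard normal law $\Prob_0$. A Gaussian integral gives
$$
\E_0[L_{u,E}L_{u',E'}]=\det\big(I-(uu^*\otimes E)(u'u'^*\otimes E')\big)^{-1/2}=\det\big(I-\langle u,u'\rangle^2EE'\big)^{-1/2}.
$$
For independent uniform $u,u'$ we have $\E\langle u,u'\rangle^{2r}=(1/2)_r/(d/2)_r$. So the squared $L^2(\Prob_0)$ distance between the two mixture densities equals $\sum_{r\ge1}\mathcal B_r$. Adding up the $q$ steps, the two laws of the data are within total variation distance $q(\sum_r\mathcal B_r)^{1/2}$.

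Let $\bar\mu_a=(q/n)\bar\pi_a+(1-q/n)\delta_{1/2}$. Then $d_W(\bar\mu_0,\bar\mu_1)\ge d_W(\bar\pi_0,\bar\pi_1)/2$. Under prior $a$, bounding the variance of the empirical distribution function gives $\E\,d_W(\mu_h,\bar\mu_a)\le\tau/\sqrt q$. By the triangle inequality, every estimator satisfies
$$
\sum_{a=0,1}\E_a\,d_W(\widehat\mu,\bar\mu_a)\ge d_W(\bar\mu_0,\bar\mu_1)(1-d_{TV}),
$$
where $d_{TV}$ is the distance between the two laws of the data. This proves (i).

For (ii), write
$$
\det(I-zEE')^{-1/2}=\exp\Big(\sum_{j\ge1}\frac{z^j}{2j}\tr(EE')^j\Big),\qquad|\tr(EE')^j|\le Mb^{j-1}.
$$
The coefficients of this series are dominated by those of $(1-bz)^{-M/(2b)}$, namely $\prod_{i<r}(M/2+ib)/r!$. Since $(1/2)_r\le r!$, the first bound follows. For $b=1$ that bound equals $a_r=(M/2)_r/(d/2)_r$, and
$$
(d/2+r-1)a_r-(d/2+r)a_{r+1}=(d/2-M/2-1)a_r.
$$
Summing over $r\ge k$ and using $M,k\le d/8$ and $d\ge8$, we obtain $\sum_{r\ge k}a_r\le2a_k\le2((M+2k)/d)^k$.
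\end{proof}

\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abry, P., Boniece, B.\,C., Didier, G. and Wendt, H. (2024). On high-dimensional wavelet eigenanalysis. \emph{Ann. Appl. Probab.} 34, 5287--5350.
\item Abry, P. and Didier, G. (2018a). Wavelet estimation for operator fractional Brownian motion. \emph{Bernoulli} 24, 895--928. arXiv:1501.06094.
\item Abry, P. and Didier, G. (2018b). Wavelet eigenvalue regression for $n$-variate operator fractional Brownian motion. \emph{J. Multivariate Anal.} 168, 75--104.
\item Abry, P., Didier, G. and Li, H. (2019). Two-step wavelet-based estimation for Gaussian mixed fractional processes. \emph{Stat. Inference Stoch. Process.} 22, 157--185.
\item Abry, P., Didier, G., Orejola, O. and Wendt, H. (2024). On the empirical spectral distribution of large wavelet random matrices based on mixed-Gaussian fractional measurements in moderately high dimensions. arXiv:2401.02815.
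\item Abry, P., Didier, G., Orejola, O. and Wendt, H. (2025). A spectral clustering-type algorithm for the consistent estimation of the Hurst distribution in moderately high dimensions. arXiv:2501.18115.
\item Bakshi, A., Singh, A.\,V. and Tan, X. (2026). Optimal spectrum estimation. arXiv:2609.30171.
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.
\item DeVore, R.\,A. and Lorentz, G.\,G. (1993). \emph{Constructive Approximation}. Springer.
\item Devroye, L., Mehrabian, A. and Reddad, T. (2018). The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693.
\item Didier, G. and Pipiras, V. (2011). Integral representations and properties of operator fractional Brownian motions. \emph{Bernoulli} 17, 1--33.
\item El Karoui, N. (2008). Spectrum estimation for large dimensional covariance matrices using random matrix theory. \emph{Ann. Statist.} 36, 2757--2790.
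\item Han, Y., Jiao, J. and Weissman, T. (2018). Local moment matching: a unified methodology for symmetric functional estimation and distribution estimation under Wasserstein distance. \emph{Proc. Conference on Learning Theory}.
\item Kiefer, J. and Wolfowitz, J. (1960). The equivalence of two extremum problems. \emph{Canad. J. Math.} 12, 363--366.
\item Koltchinskii, V. (2022). Estimation of smooth functionals of covariance operators: jackknife bias reduction and bounds in terms of effective rank. arXiv:2205.10280.
\item Kong, W. and Valiant, G. (2017). Spectrum estimation from samples. \emph{Ann. Statist.} 45, 2218--2247.
\item Nguyen, H.\,H. and Vu, V.\,H. (2018). Normal vector of a random hyperplane. \emph{Int. Math. Res. Not.} arXiv:1604.04897.
\item Onatski, A., Moreira, M.\,J. and Hallin, M. (2013). Asymptotic power of sphericity tests for high-dimensional data. \emph{Ann. Statist.} 41, 1204--1231.
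\item Ostmeyer, J. (2023). Optimised Trotter decompositions for classical and quantum computing. \emph{J. Phys. A} 56, 285303.
\item Schneider, R. and Weil, W. (2008). \emph{Stochastic and Integral Geometry}. Springer.
\item Wong, W.\,H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. \emph{Ann. Statist.} 23, 339--362.
\end{list}

\end{document}
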